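\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\Np}[1]{\nabla^\perp_{#1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\cyl}{\mathfrak{C}_{T'}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\yy}{\mathbf y}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
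\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Gradient martingales and generalized Ricci flow]{Gradient martingales, path space inequalities and generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kopfer-Streets that generalized Ricci flow is characterized by Poincar\'e and log-Sobolev inequalities on path space, including its Hessian refinements. Along the flow, all of the estimates come from the $L^2$ isometry for martingales, used once for the Wiener measure and once for a reweighted measure. Conversely, the Poincar\'e inequality for two-point functions bounds a linear function on each tangent space, and the vanishing of this function gives the flow equations for both the metric and the two-form.
\end{abstract}


\maketitle

\section{Introduction}

The classical gradient estimate for the heat equation detects supersolutions of Ricci flow, but it cannot single out solutions. Following work of Naber on bounded Ricci curvature \cite{Naber}, Haslhofer-Naber \cite{HN1} showed that the analogous estimates on path space can. Kopfer-Streets \cite{KS} carried this over to \emph{generalized Ricci flow}, and our purpose is to give a short proof of their theorem.

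Let $(g_t,b_t)_{t\in[0,T]}$ be a family of metrics and two-forms on $M^n$, fix a closed three-form $H_0$, and put $H=H_0+db$. In terms of the Levi-Civita connection $D$, the Bismut connection and its Ricci tensor are
\begin{align*}
\N=D+\tfrac12 g^{-1}H,\qquad \Rc^{\N}=\Rc-\tfrac14H^2-\tfrac12 d_g^*H.
\end{align*}
The family is a generalized Ricci flow when the tensor
\begin{align*}
A:=\Rc^{\N}+\tfrac12\del_t(g-b)
\end{align*}
vanishes. The symmetric and skew parts of this condition are $\del_tg=-2\Rc+\frac12H^2$ and $\del_tb=-d_g^*H$.

In the statement below, $\E=\E_{(x,T')}$ is the expectation for Brownian motion run backwards in time from $(x,T')$, and $F_\tau$ is the martingale induced by a cylinder function $F\in\cyl$. These objects, the parallel gradient $\Np\sigma$, and the Ornstein-Uhlenbeck operator $\LL_{(\tau_1,\tau_2)}$ are recalled in \S\ref{s:spacetime} and \S\ref{s:path}. Each inequality is asserted for all $(x,T')\in M\times[0,T]$, all $F\in\cyl$, and all $\sigma$ and $\tau_1\leq\tau_2$ in $[0,T']$.

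\begin{thm}[{\cite[Theorem 1.2]{KS}}]\label{t:main}
The following conditions on $(M,g_t,b_t)_{t\in[0,T]}$ are equivalent.
\begin{enumerate}
\item The flow equation $\del_t(g-b)=-2\Rc^{\N}$.
\item The Hessian estimate
\begin{align*}
\E|\Np\sigma F_\sigma|^2+2\int_0^{T'}\E|\Np\tau\Np\sigma F_\tau|^2\,d\tau\leq\E|\Np\sigma F|^2.
\end{align*}
\item The Poincar\'e inequality
\begin{align*}
\E[(F_{\tau_2}-F_{\tau_1})^2]\leq2\,\E[F\,\LL_{(\tau_1,\tau_2)}F].
\end{align*}
\item The log-Sobolev inequality
\begin{align*}
\E[(F^2)_{\tau_2}\log(F^2)_{\tau_2}-(F^2)_{\tau_1}\log(F^2)_{\tau_1}]\leq4\,\E[F\,\LL_{(\tau_1,\tau_2)}F].
\end{align*}
\end{enumerate}
With $\Var F=\E[(F-\E F)^2]$ and $\Ent G=\E[G\log G]-\E G\log\E G$, they imply
\begin{align}
\Var F+4\int_0^{T'}\!\!\int_0^{T'}\E|\Np\tau\Np\sigma F_\tau|^2\,d\sigma\,d\tau&\leq2\int_0^{T'}\E|\Np\sigma F|^2\,d\sigma,\tag{3a}\\
\Ent (F^2)+2\int_0^{T'}\!\!\int_0^{T'}\E\big[(F^2)_\tau|\Np\tau\Np\sigma\log(F^2)_\tau|^2\big]\,d\sigma\,d\tau&\leq4\int_0^{T'}\E|\Np\sigma F|^2\,d\sigma.\tag{4a}
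\end{align}
\end{thm}

The proof in \cite{KS} follows the method introduced by Haslhofer-Naber \cite{HN2} for static metrics, which Kennedy \cite{Kennedy} used to shorten the proof of \cite{HN1}. From the evolution of $\Np\sigma F_\tau$ one derives three Bochner formulas on path space: for the squared norm, for the norm (by the It\^o-Tanaka formula), and for a logarithmic quantity involving the Malliavin gradient. The theorem is then reached through two intermediate lists of equivalent conditions \cite[Theorems 5.1 and 5.2]{KS}.

We use none of these three formulas and neither list. When $A=0$, the vector $\Np\sigma F_\tau$ is a martingale in $\tau$, and (2) is its $L^2$ isometry. For $G>0$, Bayes' rule then makes $\Np\sigma\log G_\tau$ a martingale for the Wiener measure weighted by $G$, and the same isometry applies to it. Integrating these two identities in $\sigma$ gives (3), (3a), (4) and (4a) at once, and shows that (2) and (3a) are equalities.

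For the converse, we show that (3) implies
\begin{align*}
|v+\N u|^2\leq\E|v+Z|^2\qquad\text{for every }v\in T_xM,
\end{align*}
where $u$ is a heat flow and $Z$ is the parallel transport of its initial gradient. The terms $|v|^2$ cancel, which forces $\N u=\E Z$ and hence $A=0$. No curvature term has to be extracted from a short-time expansion, and the skew part of $A$ is obtained together with the symmetric part.

Several ingredients are known. Lemmas \ref{l:commute}, \ref{l:induced} and \ref{l:martingale} are contained in \cite[\S\S3--4]{KS}, with torsion-free versions in \cite{HN2,Kennedy}; we include brief, complete proofs. The martingale property of the transported gradient along Ricci flow goes back to Arnaudon-Coulibaly-Thalmaier \cite{ACT}. Computing entropy along the induced martingale is the method of Capitaine-Hsu-Ledoux \cite{CHL}. In flat space, the martingale property of the logarithmic gradient under the weighted measure is that of F\"ollmer's drift, which Lehec \cite{Lehec} and Eldan-Lehec-Shenfeld \cite{ELS} used to study the Gaussian log-Sobolev inequality and its deficit. Two-point test functions come from \cite{Naber,HN1}, and Cheng-Thalmaier \cite{CT} expand squares similar to the one above, for particular $v$, to characterize pinched curvature. Our contribution is to replace the path space Bochner formulas by the change of measure, and the asymptotic analysis by the free vector $v$.

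The other result stated in the introduction of \cite{KS}, which extends a theorem of Hein-Naber \cite{HeinNaber}, follows from the case of one-point functions.

\begin{cor}[{cf.\ \cite[Theorem 1.1]{KS}}]\label{c:onepoint}
Let $(M,g_t,H_t)$ be a connected generalized Ricci flow, let $\nu_t$ be the conjugate heat kernel measures based at $(x_0,T)$, and let $s\in[0,T)$. For $\phi$ in the closure of $C_0^\infty(M)$ in $W^{1,2}(\nu_s)$,
\begin{align*}
\Var_{\nu_s}\phi\leq2(T-s)\int|\N\phi|^2\,d\nu_s,\qquad \Ent_{\nu_s}(\phi^2)\leq4(T-s)\int|\N\phi|^2\,d\nu_s.
\end{align*}
A nonconstant $\phi$ gives equality exactly when the flow splits on $[s,T]$ as $(M',g_t',H_t')\times(\R,dz^2,0)$ with $\phi=a+\lambda z$, respectively $\phi=ae^{\lambda z}$, for constants $a,\lambda$.
\end{cor}

\section{The twisted connection and Brownian motion}\label{s:spacetime}

\subsection{Conventions}

We assume that $T>0$, that the family is smooth with complete time slices, and that its Brownian motion does not explode. This covers the bounded geometry setting of \cite{KS}, and by \cite{KP} it covers every generalized Ricci flow with complete slices. In an orthonormal frame,
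\begin{align*}
H^2(Y,Y')=\sum_{i,j}H(Y,e_i,e_j)H(Y',e_i,e_j),\qquad d_g^*H=-\sum_i(D_{e_i}H)(e_i,\cdot,\cdot).
\end{align*}
As in \cite[\S3.1]{KS}, the connection $\N$ is extended to the time direction by
\begin{align*}
\N_tY=\del_tY+\tfrac12\del_t(g+b)(Y,\cdot)^\sharp.
\end{align*}
(The introduction of \cite{KS} prints the opposite sign for $b$.) The extension preserves $g$ because $b$ is skew. On all tensors we set $\Delta=\tr_g\N\N$ and $\square=\N_t-\Delta$. On functions $\square$ is the usual heat operator, and $\N u$ denotes the gradient.

For $f\in C_0^\infty(M)$ we write $P_{t,s}f$ for the heat flow starting from $f$ at time $s$. It is bounded by $\sup|f|$, is smooth on $M\times[s,T]$, and depends smoothly on parameters in $f$. We quote one classical estimate: if $\del_tg\geq-2\Rc$, then
\begin{align}\label{e:lip}
\sup|\N P_{t,s}f|\leq\sup|\N f|.
\end{align}
See \cite[Theorem 3.6]{Cheng} for complete slices. Its only role is to show that a certain local martingale is bounded, which is automatic when $M$ is closed.

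\subsection{The gradient of a heat flow}

\begin{lemma}\label{l:commute}
If $\square u=0$, then $\square\N u=-A(\N u,\cdot)^\sharp$.
\end{lemma}

\begin{proof}
Take an orthonormal frame with $De_i=0$ at a given point, and write $\N_{e_i}=D_{e_i}+K_i$, where $K_iY=\frac12H(e_i,Y,\cdot)^\sharp$ is skew-adjoint. Since $K_ie_i=0$, at that point
\begin{align*}
\Delta Y=\sum_iD_{e_i}D_{e_i}Y+2\sum_iK_iD_{e_i}Y+\sum_i(D_{e_i}K_i)Y+\sum_iK_i^2Y.
\end{align*}
Let $Y=\N u$. The first sum is $\N\Delta u+\Rc(Y,\cdot)^\sharp$ by the Ricci identity. The second vanishes, as $D^2u$ is symmetric and $H$ is skew. The last two are $-\frac12d_g^*H(Y,\cdot)^\sharp$ and $-\frac14H^2(Y,\cdot)^\sharp$. Also $\del_tY=\N\del_tu-\del_tg(Y,\cdot)^\sharp$. Hence
\begin{align*}
\Delta Y=\N\Delta u+\Rc^{\N}(Y,\cdot)^\sharp,\qquad \N_tY=\N\del_tu-\tfrac12\del_t(g-b)(Y,\cdot)^\sharp,
\end{align*}
and we subtract.
\end{proof}

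\subsection{It\^o's formula}

On the orthonormal frame bundle over $M\times[0,T]$, let $E_i$ be the $\N$-horizontal lift of the $i$-th frame vector and $\del_t^*$ that of $\del_t$. Starting from a frame $U_0$ at $(x,T')$, solve
\begin{align*}
dU_\tau=E_i(U_\tau)\circ dW^i_\tau-\del_t^*\,d\tau,
\end{align*}
where $W$ is a Euclidean Brownian motion with $d[W^i,W^j]=2\delta_{ij}\,d\tau$. We write $\PP$ for the underlying measure and $\Sigma_\tau$ for the filtration. The projection $\gamma_\tau=(X_\tau,T'-\tau)$ of $U_\tau$ is \emph{Brownian motion} based at $(x,T')$, and the isometry $S_\tau=U_0U_\tau^{-1}\colon T_{X_\tau}M\to T_xM$ is \emph{stochastic parallel transport}. We identify $\R^n$ with $T_xM$ by $U_0$, and abbreviate $S_\tau Y(\gamma_\tau)$ to $S_\tau Y$.

Regard a smooth time-dependent tensor $Y$ as a function on the frame bundle by taking its components. Frames are parallel along horizontal curves, so $E_i$ and $\del_t^*$ act on this function as covariant derivatives, and $\sum_iE_iE_i$ acts as $\Delta$. It\^o's formula for $U$ therefore reads (cf.\ \cite[Chapters 1--2]{Hsu})
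\begin{align}\label{e:ito}
d(S_\tau Y)=\IP{S_\tau\N Y,dW_\tau}-S_\tau\square Y\,d\tau,
\end{align}
where $dW_\tau$ is paired with the direction of differentiation. This includes the case where $Y$ is a function.

\section{Martingales on path space}\label{s:path}

\subsection{Cylinder functions and their martingales}

\begin{defn}
The class $\cyl$ consists of the functions $F=f(X_{r_1},\dots,X_{r_k})$ with $0\leq r_1<\dots<r_k\leq T'$ and $f\in C_0^\infty(M^k)$. The \emph{induced martingale} is $F_\tau=\E[F\,|\,\Sigma_\tau]$. For any smooth $f$, the \emph{parallel gradient} and \emph{parallel Hessian} are
\begin{align*}
\Np\sigma F=\sum_{r_j\geq\sigma}S_{r_j}\N^{(j)}f,\qquad
\Np\tau\Np\sigma F=\sum_{r_i\geq\tau}\sum_{r_j\geq\sigma}(S_{r_i}\otimes S_{r_j})\N^{(i)}\N^{(j)}f,
\end{align*}
where $\N^{(j)}$ acts on the $j$-th variable at time $T'-r_j$.
\end{defn}

As in \cite{KS}, the operator $\LL_{(\tau_1,\tau_2)}=\int_{\tau_1}^{\tau_2}(\Np\sigma)^*\Np\sigma\,d\sigma$ enters Theorem \ref{t:main} through its quadratic form
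\begin{align*}
\E[F\,\LL_{(\tau_1,\tau_2)}F]=\int_{\tau_1}^{\tau_2}\E|\Np\sigma F|^2\,d\sigma.
\end{align*}
The integrand on the left of (4a) is taken to be zero where $(F^2)_\tau=0$.

Between consecutive times $r_j$, the induced martingale is a heat flow in which the past is a parameter. Put $r_0=0$ and $f_k=f$. For $l=k,\dots,1$ and $\yy=(y_1,\dots,y_{l-1})$, define
\begin{align}\label{e:recursion}
u_l(\yy,\cdot,t)=P_{t,T'-r_l}f_l(\yy,\cdot),\qquad f_{l-1}(\yy)=u_l(\yy,y_{l-1},T'-r_{l-1})\quad(l\geq2).
\end{align}
Each $f_l$ is smooth and compactly supported.

\begin{lemma}\label{l:induced}
For any family and any $F\in\cyl$, we have $F_\tau=F$ for $\tau\geq r_k$, and
\begin{align}\label{e:pieces}
F_\tau=u_l(X_{r_1},\dots,X_{r_{l-1}},\gamma_\tau)\qquad\text{for }\tau\in[r_{l-1},r_l].
\end{align}
If $\Phi$ is $C^2$ on a compact interval containing the values of $F$, then
\begin{align}\label{e:Phi}
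\E[\Phi(F_{\tau_2})-\Phi(F_{\tau_1})]=\int_{\tau_1}^{\tau_2}\E\big[\Phi''(F_\sigma)|\Np\sigma F_\sigma|^2\big]\,d\sigma.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:recursion} the right sides of \eqref{e:pieces} join to a bounded continuous process ending at $F$. By \eqref{e:ito} its differential is $\IP{S_\tau\N u_l,dW_\tau}$, so it is a martingale and equals $F_\tau$. The parallel derivatives of $F_\tau$ are computed from \eqref{e:pieces}, so $S_\tau\N u_l=\Np\tau F_\tau$ for $r_{l-1}<\tau<r_l$. Now \eqref{e:Phi} is the expectation of It\^o's formula for $\Phi(F_\tau)$.
\end{proof}

\subsection{The gradient martingale}

Fix $\sigma$, and let $\tau\geq\sigma$ vary in $[r_{l-1},r_l]$. Then $\yy=(X_{r_1},\dots,X_{r_{l-1}})$ and the maps $S_{r_j}$ with $j<l$ are $\Sigma_{r_{l-1}}$-measurable and constant in $\tau$. For a process $V_\tau=w(\yy,\gamma_\tau)$ with $w$ smooth,
\begin{align}\label{e:split}
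\Np\sigma V_\tau=\sum_{j<l,\ r_j\geq\sigma}S_{r_j}\N^{(j)}w(\yy,\gamma_\tau)+S_\tau\N w.
\end{align}
The sum is a $T_xM$-valued function of $\gamma_\tau$, and the last term is a transported vector field. Applying \eqref{e:ito} to each, and commuting $\square$ with derivatives in the parameter $\yy$, we get
\begin{align}\label{e:dgrad}
d(\Np\sigma V_\tau)=\IP{\Np\tau\Np\sigma V_\tau,dW_\tau}-\Big(\sum_{j<l,\ r_j\geq\sigma}S_{r_j}\N^{(j)}\square w+S_\tau\square\N w\Big)d\tau.
\end{align}

\begin{lemma}\label{l:martingale}
If $A=0$ and $F\in\cyl$, then $\tau\mapsto\Np\sigma F_\tau$ is a bounded continuous martingale on $[\sigma,T']$.
\end{lemma}

\begin{proof}
For $w=u_l$ the drift in \eqref{e:dgrad} vanishes by Lemma \ref{l:commute}. The expressions \eqref{e:split} for adjacent intervals agree at their common endpoint, by the chain rule applied to the formula for $f_{l-1}$ in \eqref{e:recursion}. After $r_k$ the process is constant. It is therefore a continuous local martingale. It is bounded, because $\N^{(j)}u_l$ is the heat flow of $\N^{(j)}f_l$ for $j<l$, and $\N u_l$ is controlled by \eqref{e:lip}.
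\end{proof}

\subsection{One isometry for two measures}

\begin{prop}\label{p:isometry}
Suppose $A=0$. Let $F\in\cyl$, and let $G=F^2+\eps$ with $\eps>0$. Then
\begin{align}
\E|\Np\sigma F|^2&=\E|\Np\sigma F_\sigma|^2+2\int_0^{T'}\E|\Np\tau\Np\sigma F_\tau|^2\,d\tau,\label{e:iso1}\\
\E\frac{|\Np\sigma G|^2}{G}&=\E\frac{|\Np\sigma G_\sigma|^2}{G_\sigma}+2\int_0^{T'}\E\big[G_\tau|\Np\tau\Np\sigma\log G_\tau|^2\big]\,d\tau.\label{e:iso2}
\end{align}
\end{prop}

\begin{proof}
Both integrands vanish for $\tau<\sigma$. If $N$ is a bounded continuous vector-valued martingale on $[\sigma,T']$ for a probability measure $\QQ$, and $[N]$ is the sum of the quadratic variations of its components, then
\begin{align}\label{e:pyth}
\E_{\QQ}|N_{T'}|^2=\E_{\QQ}|N_\sigma|^2+\E_{\QQ}\int_\sigma^{T'}d[N]_\tau.
\end{align}
First take $\QQ=\PP$ and $N_\tau=\Np\sigma F_\tau$. By \eqref{e:dgrad} we have $d[N]_\tau=2|\Np\tau\Np\sigma F_\tau|^2d\tau$, which gives \eqref{e:iso1}.

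Next take $d\QQ=G\,d\PP/\E G$, whose density on $\Sigma_\tau$ is $G_\tau/\E G$, and take $N_\tau=\Np\sigma\log G_\tau$. By Lemma \ref{l:martingale}, the product $G_\tau N_\tau=\Np\sigma(F^2)_\tau$ is a bounded continuous $\PP$-martingale. Since $G_\tau\geq\eps$, Bayes' rule shows that $N$ is a bounded continuous $\QQ$-martingale. Quadratic variation is the same under equivalent measures, so \eqref{e:dgrad} with $V_\tau=\log G_\tau$ gives $d[N]_\tau=2|\Np\tau\Np\sigma\log G_\tau|^2d\tau$. Multiplying \eqref{e:pyth} by $\E G$ gives \eqref{e:iso2}.
\end{proof}

\section{Characterizing generalized Ricci flow}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of the estimates]
Assume (1). Then \eqref{e:iso1} is (2), with equality. Integrate it in $\sigma$ and use \eqref{e:Phi} with $\Phi(y)=y^2$. Since $\E[F_{\tau_2}^2-F_{\tau_1}^2]=\E[(F_{\tau_2}-F_{\tau_1})^2]$, we obtain
\begin{align*}
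\E[(F_{\tau_2}-F_{\tau_1})^2]+4\int_{\tau_1}^{\tau_2}\!\!\int_0^{T'}\E|\Np\tau\Np\sigma F_\tau|^2\,d\tau\,d\sigma=2\int_{\tau_1}^{\tau_2}\E|\Np\sigma F|^2\,d\sigma.
\end{align*}
This contains (3), and for $(\tau_1,\tau_2)=(0,T')$ it is (3a).

Likewise, integrate \eqref{e:iso2} and use \eqref{e:Phi} for $F^2$ with $\Phi(y)=(y+\eps)\log(y+\eps)$. We obtain
\begin{multline*}
\E[G_{\tau_2}\log G_{\tau_2}-G_{\tau_1}\log G_{\tau_1}]+2\int_{\tau_1}^{\tau_2}\!\!\int_0^{T'}\E\big[G_\tau|\Np\tau\Np\sigma\log G_\tau|^2\big]\,d\tau\,d\sigma\\
=4\int_{\tau_1}^{\tau_2}\E\Big[\frac{F^2}{F^2+\eps}|\Np\sigma F|^2\Big]d\sigma\leq4\int_{\tau_1}^{\tau_2}\E|\Np\sigma F|^2\,d\sigma.
\end{multline*}
Let $\eps\to0$, using bounded convergence in the first term and Fatou's lemma in the second. This gives (4) and (4a).
\end{proof}

\begin{proof}[Proof of the converse]
Each of (3) and (4) extends from $\cyl$ to functions $f(X_{r_1},\dots,X_{r_k})$ with $f$ smooth, bounded and of bounded gradient. Indeed, completeness provides compactly supported cutoffs on $M^k$ with uniformly bounded gradients that equal $1$ on an exhaustion. Multiply $f$ by these and use bounded convergence.

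\smallskip
(2) $\Rightarrow$ (3): Drop the Hessian term, integrate in $\sigma$, and use \eqref{e:Phi} with $\Phi(y)=y^2$.

\smallskip
(4) $\Rightarrow$ (3): This is the usual linearization. Applied to $\sqrt{1+\eps F}$, inequality (4) reads
\begin{align*}
\tfrac12\eps^2\,\E[F_{\tau_2}^2-F_{\tau_1}^2]\leq\eps^2\int_{\tau_1}^{\tau_2}\E|\Np\sigma F|^2\,d\sigma+O(\eps^3).
\end{align*}

\smallskip
(3) $\Rightarrow$ (1): Fix $s\in[0,T)$ and $f\in C_0^\infty(M)$, and let $u(\cdot,t)=P_{t,s}f$. For a base point $(x,T')$ with $r:=T'-s>0$, put $Z=S_r\N f$. Given $v\in T_xM$, choose $\varphi\in C_0^\infty(M)$ with $\N\varphi=v$ at $(x,T')$. For $0<\delta<r$ we apply (3), with $(\tau_1,\tau_2)=(0,\delta)$, to
\begin{align*}
F=\varphi(X_\delta)+f(X_r).
\end{align*}
Here $\Np\sigma F=S_\delta\N\varphi+Z$ for $\sigma\leq\delta$. Moreover $F_\delta=(\varphi+u)(\gamma_\delta)$ and $F_0=\E F_\delta$. Both $\varphi+u$ and $\square(\varphi+u)=-\Delta\varphi$ are bounded, so \eqref{e:ito} gives
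\begin{align*}
F_\delta-F_0=\int_0^\delta\IP{S_\tau\N(\varphi+u),dW_\tau}+O(\delta),
\end{align*}
where the stochastic integral is a bounded martingale and the error is uniform. Take $L^2$ norms and divide by $\sqrt{2\delta}$. By It\^o's isometry, (3) yields
\begin{align*}
\Big(\E\,\frac1\delta\int_0^\delta|\N(\varphi+u)|^2(\gamma_\tau)\,d\tau\Big)^{1/2}\leq\big(\E|S_\delta\N\varphi+Z|^2\big)^{1/2}+O(\sqrt\delta).
\end{align*}
Letting $\delta\to0$, with Fatou's lemma on the left and bounded convergence on the right, we find
\begin{align*}
|v+\N u(x,T')|^2\leq\E|v+Z|^2.
\end{align*}
After cancelling $|v|^2$, this says that the linear function $v\mapsto\IP{v,\N u(x,T')-\E Z}$ is bounded above. Hence
\begin{align*}
\N u(x,T')=\E_{(x,T')}[S_{T'-s}\N f].
\end{align*}

This holds at every base point with $T'>s$. By the Markov property of $U$, it follows that $S_\tau\N u=\E[Z\,|\,\Sigma_\tau]$ is a martingale on $[0,r]$. By \eqref{e:ito} and Lemma \ref{l:commute} its drift is the continuous process $S_\tau A(\N u,\cdot)^\sharp$, which must therefore vanish. At $\tau=0$ we get $A(\N u,\cdot)=0$ at $(x,T')$, and letting $T'\downarrow s$ gives $A(\N f,\cdot)=0$ at $(x,s)$. Since $f$ and $x$ are arbitrary, $A=0$ at all times $s<T$, and at time $T$ by continuity.
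\end{proof}

\begin{rmk}
It matters that $v$ is not tied to $\N f$. The test functions in the proof of \cite[Theorem 5.1]{KS} have proportional gradients at the two points. As printed, that argument determines the values $A(v,v)$, which do not involve the equation for $b$.
\end{rmk}

\subsection{Proof of Corollary \ref{c:onepoint}}

\begin{proof}
Base the paths at $(x_0,T)$, so that $X_{T-t}$ has law $\nu_t$. For $\phi\in C_0^\infty(M)$ and $F=\phi(X_{T-s})$, estimates (3a) and (4a) are the asserted inequalities with the additional terms
\begin{align*}
4\int_s^T(T-t)\int|\N\N u|^2\,d\nu_t\,dt,\qquad 2\int_s^T(T-t)\int u\,|\N\N\log u|^2\,d\nu_t\,dt
\end{align*}
on the left, where $u=P_{t,s}\phi$ and $u=P_{t,s}(\phi^2)$ respectively. The map $P_{t,s}\colon L^1(\nu_s)\to L^1(\nu_t)$ is a contraction, and the density of $\nu_t$ is positive and continuous on $M\times[s,T)$. So convergence of $\phi$ in $W^{1,2}(\nu_s)$ gives convergence of $u$ in $C([s,T);L^1_{\mathrm{loc}})$, and then locally smooth convergence on $M\times(s,T)$ by interior estimates. By Fatou's lemma the improved inequalities hold on the closure.

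In the case of equality, $w=u$, respectively $w=\log u$, satisfies $\N\N w=0$ on $M\times(s,T)$. The symmetric and skew parts of this equation are $D^2w=0$ and $H(\N w,\cdot,\cdot)=0$. Then $\del_tw$, which equals $0$ or $|\N w|^2$, is constant in space, so $dw$ is independent of $t$. Also $\del_tg(\N w,\cdot)=(-2\Rc+\frac12H^2)(\N w,\cdot)=0$, so $\N w$ is independent of $t$ as well.

Letting $t\downarrow s$ shows that $\phi$, respectively $\log\phi^2$, differs from $w(\cdot,t)$ by a constant. In the second case $\phi/|\phi|\in W^{1,2}_{\mathrm{loc}}$ takes the values $\pm1$ and so is constant. A nonconstant $\phi$ therefore has the stated form, with $\N z$ a $D$-parallel unit field independent of $t$. Its flow splits each $g_t$, $t\in[s,T]$, as a product on $\{z=0\}\times\R$. The form $H_t$ is pulled back from the first factor, because it is closed and $H_t(\N z,\cdot,\cdot)=0$.

Conversely, on such a product $z$ is Gaussian with variance $2(T-s)$ under $\nu_s$, and the stated functions give equality by direct computation.
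\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} M. Arnaudon, K. A. Coulibaly and A. Thalmaier, \emph{Brownian motion with respect to a metric depending on time: definition, existence and applications to Ricci flow}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 773--778.

\bibitem{CHL} M. Capitaine, E. P. Hsu and M. Ledoux, \emph{Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces}, Electron. Comm. Probab. \textbf{2} (1997), 71--81.

\bibitem{Cheng} L.-J. Cheng, \emph{Diffusion semigroup on manifolds with time-dependent metrics}, Forum Math. \textbf{29} (2017). Numbering as in arXiv:1211.3621.

\bibitem{CT} L.-J. Cheng and A. Thalmaier, \emph{Characterization of pinched Ricci curvature by functional inequalities}, J. Geom. Anal. \textbf{28} (2018). arXiv:1611.02160.

\bibitem{ELS} R. Eldan, J. Lehec and Y. Shenfeld, \emph{Stability of the logarithmic Sobolev inequality via the F\"ollmer process}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020). arXiv:1903.04522.

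\bibitem{HN1} R. Haslhofer and A. Naber, \emph{Characterizations of the Ricci flow}, J. Eur. Math. Soc. \textbf{20} (2018), 1269--1302.

\bibitem{HN2} R. Haslhofer and A. Naber, \emph{Ricci curvature and Bochner formulas for martingales}, Comm. Pure Appl. Math. \textbf{71} (2018). arXiv:1608.04371.

\bibitem{HeinNaber} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\eps$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in Mathematics 38, Amer. Math. Soc., 2002.

\bibitem{Kennedy} C. Kennedy, \emph{A Bochner formula on path space for the Ricci flow}, arXiv:1909.04193.

\bibitem{KS} E. Kopfer and J. Streets, \emph{Bochner formulas, functional inequalities and generalized Ricci flow}, J. Funct. Anal. \textbf{284} (2023). References are to the text of arXiv:2207.05633.

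\bibitem{KP} K. Kuwada and R. Philipowski, \emph{Non-explosion of diffusion processes on manifolds with time-dependent metric}, Math. Z. \textbf{268} (2011). arXiv:0910.1730.

\bibitem{Lehec} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013). arXiv:1006.3028.

\bibitem{Naber} A. Naber, \emph{Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces}, arXiv:1306.6512.

\end{thebibliography}

\end{document}
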